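\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\tgamma}{\widetilde{\gamma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Partial regularity via the mean value inequality]{Partial regularity of Coulomb optimal transport via the mean value inequality}
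\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friesecke and Ried that the optimal map for the Coulomb cost between positive $\alpha$-H\"older densities on $\RR^d$ is a $C^{1,\alpha}$ diffeomorphism between open sets of full measure. No $\eps$-regularity theorem is assumed. The main step applies the mean value inequality to both Kantorovich potentials. This takes the place of the harmonic approximation theorem and of the regularity theory for the Monge--Amp\`ere equation in earlier proofs of partial regularity.
\end{abstract}

\maketitle

\section{Introduction}

The Coulomb cost $|x-y|^{-1}$ rewards long displacements instead of penalizing them. The associated transport problem, with one marginal for each electron, describes the strong-interaction limit of density functional theory \cite{Sei99,BDG12,CFK13}.

Already for two marginals the optimal map need not be continuous. If both marginals are Lebesgue measure on $[0,1]$, it is
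\[
T(x)=x+\tfrac12 \pmod 1,
\]
see \cite{CFK13}. So the global regularity theorems of \cite{Caf92,MTW05} have no counterpart here. Friesecke and Ried \cite{FR25} showed that, for positive H\"older densities, the singularities are confined to a closed null set. They replace the cost by a $C^{2,1}$ function, prove two $L^\infty$ bounds on the displacement, deduce almost-minimality for the quadratic cost, and then invoke the harmonic approximation theorem and the iteration of Otto, Prod'homme and Ried \cite{OPR21}. The older route to partial regularity for general costs, due to De Philippis and Figalli \cite{DF15}, rests on Caffarelli's theory of the Monge--Amp\`ere equation.

In this paper we give a proof that uses neither theory. Its ingredients are Kantorovich duality, Alexandrov's theorem, the mean value inequality for subharmonic functions, and Campanato's description of H\"older spaces.

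The idea is easiest to see for the quadratic cost and unit densities. Write the two conjugate convex potentials as $\frac12|x|^2+u(x)$ and $\frac12|y|^2+v(y)$, and suppose that $|u|,|v|\le\eps$. Both Hessians have determinant one, so $u$ and $v$ are both subharmonic by the inequality of arithmetic and geometric means. Young's inequality gives $u+v\ge0$. On the other hand, $u(x)+v(T(x))\le0$, and $T$ preserves volume and moves points by $O(\sqrt\eps)$. So smooth averages of $u+v$ are $O(\eps^{3/2})$. For a radial mollifier $\eta$ of unit width we obtain
\[
u\le\eta*u
\qquad\text{and}\qquad
-u\le v\le\eta*v\le-\eta*u+O(\eps^{3/2}).
\]
Thus $u$ is within $O(\eps^{3/2})$ of the function $\eta*u$, whose third derivatives are $O(\eps)$. Taylor's formula now gives a better quadratic approximation at a smaller scale. For a smooth cost and H\"older densities the same argument works with a lower order error; see Lemma~\ref{lem:approx}.

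The two features specific to the Coulomb problem take little work. The singularity is removed by cutting off the cost at a constant height (Proposition~\ref{prop:potentials}). Unbounded supports do no harm, because the target point is an explicit function of a supergradient of the potential (Lemma~\ref{lem:pair}).

\section{Main result}

Let $d\ge1$, let $\mu=\rho_0\,\dd x$ and $\nu=\rho_1\,\dd y$ be probability measures on $\RR^d$, and let $\Pi(\mu,\nu)$ be the set of their couplings. We study the problem
\begin{equation}\label{eq:ot}
\min_{\gamma\in\Pi(\mu,\nu)}\int c\,\dd\gamma,
\qquad c(x,y)=\frac1{|x-y|}.
\end{equation}
It has a unique minimizer, which is induced by a map $T$ \cite{CFK13}. This fact is obtained again in Section~\ref{sec:truncation}, and $T$ always denotes the representative \eqref{eq:T} found there.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$. Assume that there are open sets $\Omega_0,\Omega_1\subset\RR^d$ such that
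\begin{enumerate}[label=(\roman*)]
\item $\mu(\Omega_0)=\nu(\Omega_1)=1$;
\item $\rho_i$ is positive and locally $\alpha$-H\"older continuous in $\Omega_i$, for $i=0,1$.
\end{enumerate}
Then there are open sets $X\subset\Omega_0$ and $Y\subset\Omega_1$, with $\Omega_0\setminus X$ and $\Omega_1\setminus Y$ Lebesgue null, such that $T$ is a $C^{1,\alpha}$ diffeomorphism from $X$ onto $Y$.
\end{theorem}

As in \cite{DF15,FR25}, the H\"older continuity of $DT$ and $D(T^{-1})$ is meant locally in $X$ and $Y$.

\begin{remark}
In \cite[Theorem~2.2]{FR25} the densities are bounded, positive and $\alpha$-H\"older on the supports of $\mu$ and $\nu$, and these supports have null boundaries. That theorem follows by taking for $\Omega_0,\Omega_1$ the interiors of the supports. Boundedness is not needed. Nor is positivity if the densities are locally $\alpha$-H\"older on all of $\RR^d$, since one can then take $\Omega_i=\{\rho_i>0\}$.
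\end{remark}

Partial regularity is known for the quadratic cost \cite{FK10,GO20}, for smooth nondegenerate twisted costs \cite{DF15,OPR21}, and for $p$-costs away from fixed points \cite{GK24}. For the quadratic cost and smooth data, a sharp bound on the dimension of the singular set is given in \cite{CLLLW26}.

Several parts of our argument come from earlier work. The truncation in Section~\ref{sec:truncation} is that of Buttazzo, Champion and De Pascale \cite{BCD18}; see also \cite{DeP15,FR25}. The blow-up at points where both potentials are twice differentiable, and the normalization of the cost there, follow \cite{DF15}. Iterating a one-step improvement under affine changes of variables is the scheme of \cite{Caf90,DF15,GO20,OPR21}, and we write these changes as matrix exponentials as in \cite{MO21}. Bounding the Laplacian of a potential from below by means of its Jacobian is familiar from transport proofs of Sobolev inequalities \cite{CNV04}. To our knowledge the new point is the proof of Lemma~\ref{lem:approx}, where this bound is used for both potentials at once.

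\section{A truncation of the Coulomb cost with the same optimal plans}\label{sec:truncation}

We use Kantorovich duality in the following form \cite[Theorem~5.10]{Vil09}. If $\bar c$ is a bounded continuous cost, there are a plan $\bar\gamma\in\Pi(\mu,\nu)$ and bounded functions $\phi,\psi$ on $\RR^d$ with
\begin{equation}\label{eq:conjugate}
\phi(x)=\inf_y\{\bar c(x,y)-\psi(y)\},\qquad
\psi(y)=\inf_x\{\bar c(x,y)-\phi(x)\},
\end{equation}
such that $\phi(x)+\psi(y)=\bar c(x,y)$ holds $\bar\gamma$-almost everywhere. A function $w$ on $\RR^d$ is \emph{semiconcave} if $w-K|\cdot|^2$ is concave for some $K$.

\begin{proposition}\label{prop:potentials}
There are bounded semiconcave functions $\phi,\psi$ on $\RR^d$ such that
\[
G(x,y):=c(x,y)-\phi(x)-\psi(y)\ge0
\]
everywhere. Problem \eqref{eq:ot} has minimizers, and they are exactly the plans concentrated on the closed set $\Gamma:=\{G=0\}$.
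\end{proposition}

\begin{proof}
By absolute continuity there is $R>0$ such that every ball of radius $R$ has $\mu$-measure and $\nu$-measure less than $\frac12$. Put $L=3/R$ and apply duality to $\bar c=\min\{c,L\}$. Then $G\ge0$, since $\bar c\le c$.

The function $\bar c(\cdot,y)$ is constant where $|x-y|<1/L$. Where $|x-y|>1/(2L)$, it is the minimum of two smooth functions with Hessians at most $16L^3\II$. So $\bar c(\cdot,y)-8L^3|\cdot|^2$ is locally concave, hence concave. By \eqref{eq:conjugate}, $\phi$ is semiconcave, and so is $\psi$. In particular both are continuous, so $\Gamma$ is closed and does not meet the diagonal.

Fix any $(x,y)$. By the choice of $R$, the pairs $(x',y')$ with $|x'-y|\ge R$ and $|x-y'|\ge R$ have positive $\bar\gamma$-measure. One of them therefore satisfies $\phi(x')+\psi(y')=\bar c(x',y')\ge0$, and
\[
\phi(x)+\psi(y)\le\big(\phi(x)+\psi(y')\big)+\big(\phi(x')+\psi(y)\big)\le\frac2R<L.
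\]
Thus $\bar c=c$ wherever $\phi(x)+\psi(y)=\bar c(x,y)$, and $\bar\gamma$ is concentrated on $\Gamma$. The last assertion follows because $\int c\,\dd\gamma=\int\phi\,\dd\mu+\int\psi\,\dd\nu+\int G\,\dd\gamma$ for every $\gamma\in\Pi(\mu,\nu)$.
\end{proof}

The truncated cost is not needed again. Write $\partial^+w(x)$ for the set of $p$ such that $w(x')\le w(x)+p\cdot(x'-x)+o(|x'-x|)$ as $x'\to x$. If $(x,y)\in\Gamma$, then $G(\cdot,y)$ is minimal at $x$. Hence
\begin{equation}\label{eq:first-order}
p:=\nabla_xc(x,y)=\frac{y-x}{|y-x|^3}\in\partial^+\phi(x)\setminus\{0\},
\qquad y=x+\frac{p}{|p|^{3/2}}.
\end{equation}
The same holds with $(x,\phi)$ and $(y,\psi)$ exchanged. Since $\phi$ and $\psi$ are differentiable almost everywhere, the optimal plan is unique and equals $\gamma=(\id,T)_\#\mu=(T^*,\id)_\#\nu$, where
\begin{equation}\label{eq:T}
T(x)=x+\frac{\nabla\phi(x)}{|\nabla\phi(x)|^{3/2}},\qquad
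T^*(y)=y+\frac{\nabla\psi(y)}{|\nabla\psi(y)|^{3/2}}.
\end{equation}
We also record that, for $x\ne y$, the matrix
\[
M(x,y):=-\big(\partial_{x_i}\partial_{y_j}c(x,y)\big)_{ij}
=\frac{3\,n\otimes n-\II}{|x-y|^3},\qquad n=\frac{x-y}{|x-y|},
\]
is invertible.

\section{Second-order properties of the optimal potentials}

Alexandrov's theorem \cite[Theorem~14.25]{Vil09} states that a semiconcave function $w$ is \emph{twice differentiable} at almost every $x_0$, in the following sense: $w$ has a second-order Taylor expansion at $x_0$, with symmetric Hessian $D^2w(x_0)$, and
\begin{equation}\label{eq:alexandrov}
p=\nabla w(x_0)+D^2w(x_0)(x-x_0)+o(|x-x_0|)\quad\text{as }x\to x_0,
\end{equation}
uniformly over $p\in\partial^+w(x)$. Moreover, $D^2w$ is the density of the absolutely continuous part of the distributional Hessian. The singular part is nonpositive by semiconcavity, so
\begin{equation}\label{eq:distribution}
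\Delta w\le\tr D^2w\quad\text{in the sense of distributions.}
\end{equation}

Let $\Gamma_*$ be the set of $(x_0,y_0)\in\Gamma\cap(\Omega_0\times\Omega_1)$ such that $\phi$ is twice differentiable at $x_0$ and $\psi$ is twice differentiable at $y_0$. The plan $\gamma$ is concentrated on $\Gamma_*$, because its marginals are absolutely continuous and are carried by $\Omega_0$ and $\Omega_1$. As the densities are positive, Lebesgue-almost every point of $\Omega_0$ is the first entry of a pair in $\Gamma_*$, and almost every point of $\Omega_1$ is the second entry of one.

\begin{lemma}\label{lem:pair}
Let $z_0=(x_0,y_0)\in\Gamma_*$, and put $A=D^2_{xx}G(z_0)$, $A^*=D^2_{yy}G(z_0)$ and $M=M(z_0)$.
\begin{enumerate}[label=(\roman*)]
\item Uniformly over $(x,y)\in\Gamma$,
\begin{align}
y-y_0&=M^{-1}A(x-x_0)+o(|x-x_0|)&&\text{as }x\to x_0,\label{eq:forward}\\
x-x_0&=M^{-\top}A^*(y-y_0)+o(|y-y_0|)&&\text{as }y\to y_0.\label{eq:backward}
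\end{align}
Every $x$ near $x_0$ is the first entry of a pair in $\Gamma$, and every $y$ near $y_0$ is the second entry of one.
\item The matrices $A$ and $A^*$ are positive definite, and
\begin{equation}\label{eq:MA}
\det A\ge|\det M|\,\frac{\rho_0(x_0)}{\rho_1(y_0)},\qquad
\det A^*\ge|\det M|\,\frac{\rho_1(y_0)}{\rho_0(x_0)}.
\end{equation}
\item We have $A^*=M^\top A^{-1}M$ and, as $z=(x,y)\to z_0$,
\begin{equation}\label{eq:expansion}
G(z)=\tfrac12\big|A^{1/2}(x-x_0)-A^{-1/2}M(y-y_0)\big|^2+o(|z-z_0|^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) we prove the statements about $x$; the others are symmetric.

(i) Let $(x,y)\in\Gamma$ and $p=\nabla_xc(x,y)$. By \eqref{eq:first-order} and \eqref{eq:alexandrov}, $p=\nabla\phi(x_0)+O(|x-x_0|)$. Since $\nabla\phi(x_0)=\nabla_xc(z_0)\ne0$, the formula for $y$ in \eqref{eq:first-order} gives $y-y_0=O(|x-x_0|)$. We may therefore expand $\nabla_xc$ at $z_0$. Comparison with \eqref{eq:alexandrov} gives
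\[
D^2_{xx}c(z_0)(x-x_0)-M(y-y_0)=D^2\phi(x_0)(x-x_0)+o(|x-x_0|),
\]
which is \eqref{eq:forward}. Almost every $x$ near $x_0$ is the first entry of a pair in $\Gamma$. These pairs stay bounded and $\Gamma$ is closed, so the same is true of every $x$ near $x_0$.

(ii) By \eqref{eq:forward}, $\gamma$ sends all the mass of $B_r(x_0)$ into an $o(r)$-neighborhood of the set $y_0+M^{-1}AB_r$. The densities are continuous at $x_0$ and $y_0$, so
\[
(\rho_0(x_0)+o(1))\,|B_r|\le(\rho_1(y_0)+o(1))\,\big(|\det M^{-1}A|+o(1)\big)\,|B_r|
\]
as $r\to0$. Also $A\ge0$, because $G(\cdot,y_0)$ is minimal at $x_0$. This proves \eqref{eq:MA}, and hence $A>0$.

(iii) Inserting \eqref{eq:forward} into \eqref{eq:backward} gives $M^{-\top}A^*M^{-1}A=\II$. So \eqref{eq:expansion} is the Taylor expansion of $G=c-\phi-\psi$ at its minimum point $z_0$.
\end{proof}

\section{Proof of partial regularity}

The proof has two parts.
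\begin{enumerate}[label=\arabic*.]
\item If $G$ is close to $\frac12|\xi-\zeta|^2$ in suitable affine coordinates $(\xi,\zeta)$, then it is closer still at a smaller scale, after a slight change of these coordinates (Lemmas~\ref{lem:approx} and~\ref{lem:step}).
\item By Lemma~\ref{lem:pair}, such coordinates exist around every point of $\Gamma$ near $\Gamma_*$. Iteration then shows that the potentials are $C^{2,\alpha}$ there (Proposition~\ref{prop:regularity}).
\end{enumerate}
The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on $d$. Matrices carry the operator norm, and $\osc_EF=\sup_{z,z'\in E}|F(z)-F(z')|$.

\subsection{Normalizations}

Let $U=\{(x,y)\in\Omega_0\times\Omega_1:x\ne y\}$. A \emph{chart} at a point $z=(x,y)\in\Gamma\cap U$, of \emph{radius} $r>0$, is an affine map
\[
\Phi(\xi,\zeta)=(x+rP\xi,\;b+rQ\zeta),\qquad b\in\RR^d,\quad P^\top M(z)Q=\II,
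\]
whose \emph{box} $\Phi(B_4\times B_4)$ is relatively compact in $U$. We do not require $b=y$. Set
\[
\tc=r^{-2}c\circ\Phi,\qquad \tG=r^{-2}G\circ\Phi,\qquad
\tGamma=\Phi^{-1}(\Gamma),\qquad \tgamma=(\Phi^{-1})_\#\gamma.
\]
The marginals of $\tgamma$ have the densities
\[
f(\xi)=|\det(rP)|\,\rho_0(x+rP\xi),\qquad g(\zeta)=|\det(rQ)|\,\rho_1(b+rQ\zeta).
\]
We have $D^2_{\xi\xi}\tG=P^\top(D^2_{xx}G)P$, $D^2_{\zeta\zeta}\tG=Q^\top(D^2_{yy}G)Q$ and $D^2_{\xi\zeta}\tc=-P^\top MQ$. So \eqref{eq:MA} keeps its form: at each $(\xi,\zeta)\in\Phi^{-1}(\Gamma_*)$,
\begin{equation}\label{eq:MA-chart}
\det D^2_{\xi\xi}\tG\ge|\det D^2_{\xi\zeta}\tc|\,\frac{f(\xi)}{g(\zeta)},\qquad
\det D^2_{\zeta\zeta}\tG\ge|\det D^2_{\xi\zeta}\tc|\,\frac{g(\zeta)}{f(\xi)}.
\end{equation}

We call the chart \emph{$\eps$-flat} if
\begin{enumerate}[label=(F\arabic*)]
\item $\big|\tG(\xi,\zeta)-\frac12|\xi-\zeta|^2\big|\le\eps$ on $B_4\times B_4$;
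\item $|\xi-\zeta|<1$ for all $(\xi,\zeta)\in\tGamma$ with $\min\{|\xi|,|\zeta|\}<3$.
\end{enumerate}
The variation of the data in the chart is measured by
\[
\DD(\Phi)=\osc_{B_4\times B_4}D^2\tc+\osc_{B_4}\log f+\osc_{B_4}\log g.
\]
In an $\eps$-flat chart the pairs in (F2) lie in $B_4\times B_4$, and $\tG$ vanishes at them. Hence
\begin{equation}\label{eq:displacement}
|\xi-\zeta|\le\sqrt{2\eps}\qquad\text{for all }(\xi,\zeta)\in\tGamma\text{ with }\min\{|\xi|,|\zeta|\}<3.
\end{equation}
One such pair is $\Phi^{-1}(z)$, since its first entry is $0$. There $D^2_{\xi\zeta}\tc=-\II$, so
\begin{equation}\label{eq:mixed}
|D^2_{\xi\zeta}\tc+\II|\le\DD(\Phi)\qquad\text{on }B_4\times B_4.
\end{equation}

\subsection{Approximation by a mollified potential}

\begin{lemma}\label{lem:approx}
There is $\eps_1=\eps_1(d)>0$ with the following property. Let $\Phi$ be an $\eps$-flat chart with $\delta:=\DD(\Phi)\le\eps\le\eps_1$. Then there is a function $h$ with $\|h\|_{C^3(B_1)}\le C\eps$ such that
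\begin{equation}\label{eq:approx}
\tG(\xi,\zeta)=\tfrac12|\xi-\zeta|^2+h(\xi)-h(\zeta)+O(\eps^{3/2}+\delta)\qquad\text{on }B_1\times B_1.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth radial probability density $\eta$ with compact support in $B_1$.

\smallskip
\textsc{Step 1} (Separation of variables). Define
\begin{gather*}
u(\xi)=\tG(\xi,0)-\tfrac12|\xi|^2,\qquad
v(\zeta)=\tG(0,\zeta)-\tG(0,0)-\tfrac12|\zeta|^2,\\
E(\xi,\zeta)=\tc(\xi,\zeta)-\tc(\xi,0)-\tc(0,\zeta)+\tc(0,0)+\xi\cdot\zeta.
\end{gather*}
Since $\tG-\tc$ is a function of $\xi$ plus a function of $\zeta$,
\begin{equation}\label{eq:split}
\tG(\xi,\zeta)=\tfrac12|\xi-\zeta|^2+u(\xi)+v(\zeta)+E(\xi,\zeta)\qquad\text{on }B_4\times B_4.
\end{equation}
By (F1), $|u|,|v|\le2\eps$ on $B_4$. The function $E$ and its gradient vanish at the origin, and $|D^2E|\le C\delta$ by \eqref{eq:mixed} and the definition of $\DD$. Hence also $|E|\le C\delta$. Using $\tG(\xi,\xi)\ge0$, and $\tG=0$ on $\tGamma$, we get
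\begin{align}
u(\xi)+v(\xi)&\ge-C\delta&&\text{for }\xi\in B_4,\label{eq:lower}\\
u(\xi)+v(\zeta)&\le C\delta&&\text{for }(\xi,\zeta)\in\tGamma\cap(B_4\times B_4).\label{eq:upper}
\end{align}

\smallskip
\textsc{Step 2} (Mean value inequalities). Let $\ell=\log(f(0)/g(0))$. For almost every $\xi\in B_3$ there is $\zeta$ with $\Phi(\xi,\zeta)\in\Gamma_*$, and $\zeta\in B_4$ by (F2). At this pair the matrix
\[
H:=D^2_{\xi\xi}\tG=\II+D^2u(\xi)+D^2_{\xi\xi}E
\]
is positive definite by Lemma~\ref{lem:pair}. We apply $t-1\ge\log t$ to its eigenvalues, and then use \eqref{eq:MA-chart} and \eqref{eq:mixed}:
\[
\tr D^2u(\xi)\ge\tr(H-\II)-C\delta\ge\log\det H-C\delta\ge\ell-C\delta.
\]
Up to a smooth function, $-u$ is the semiconcave function $r^{-2}\phi$ in the new coordinates. So \eqref{eq:distribution} gives $\Delta u\ge\ell-C\delta$ in $B_3$, in the sense of distributions. In the same way $\Delta v\ge-\ell-C\delta$.

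Thus $u-\frac{\ell-C\delta}{2d}|\cdot|^2$ and $v+\frac{\ell+C\delta}{2d}|\cdot|^2$ are continuous and subharmonic in $B_3$. With $m=\frac1{2d}\int|\xi|^2\eta(\xi)\,\dd\xi$, the mean value inequality yields
\begin{equation}\label{eq:mean}
u\le\eta*u-m\ell+C\delta,\qquad v\le\eta*v+m\ell+C\delta\qquad\text{in }B_1.
\end{equation}

\smallskip
\textsc{Step 3} (The average of $u+v$). We claim that
\begin{equation}\label{eq:average}
\eta*u+\eta*v\le C(\eps^{3/2}+\delta)\qquad\text{in }B_1.
\end{equation}
Multiplying $\tgamma$ by a constant, we may assume that $f(0)=1$. Then $f=1+O(\delta)$ and $g=g(0)(1+O(\delta))$ on $B_4$.

Fix $a\in B_1$ and let $\chi=\eta(a-\cdot)$, which is supported in $B_2$. The pairs $(\xi,\zeta)\in\tGamma$ at which $\chi(\xi)$ or $\chi(\zeta)$ is nonzero lie in $B_3\times B_3$ by (F2). Their $\tgamma$-measure is therefore at most $\int_{B_3}f\le C$, and \eqref{eq:displacement} gives
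\begin{equation}\label{eq:swap}
\int|\chi(\xi)-\chi(\zeta)|\,\dd\tgamma\le C\sqrt\eps.
\end{equation}
In particular $|\int\chi f-\int\chi g|\le C\sqrt\eps$. As $\int\chi=1$ and $\delta\le\eps$, it follows that both $f$ and $g$ equal $1+O(\sqrt\eps)$ on $B_4$. Since $|u|,|v|\le2\eps$, we conclude that
\begin{align*}
\int\chi\,(u+v)
&=\int\big(\chi(\xi)u(\xi)+\chi(\zeta)v(\zeta)\big)\,\dd\tgamma+O(\eps^{3/2})\\
&=\int\chi(\xi)\big(u(\xi)+v(\zeta)\big)\,\dd\tgamma+O(\eps^{3/2})
\le C(\delta+\eps^{3/2}),
\end{align*}
by \eqref{eq:swap} and \eqref{eq:upper}. This is \eqref{eq:average} at the point $a$.

\smallskip
\textsc{Step 4} (Conclusion). Let $h=\eta*u$, so that $\|h\|_{C^3(B_1)}\le C\eps$, and let $\sigma=\eps^{3/2}+\delta$. By \eqref{eq:mean} and \eqref{eq:average},
\[
u-(h-m\ell)\le C\sigma,\qquad v+(h-m\ell)\le C\sigma\qquad\text{in }B_1.
\]
The two left-hand sides add up to $u+v$, which is at least $-C\sigma$ by \eqref{eq:lower}. So each of them is $O(\sigma)$. Inserting this into \eqref{eq:split}, where the constant $m\ell$ cancels, proves \eqref{eq:approx}.
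\end{proof}

\subsection{One-step improvement}

\begin{lemma}\label{lem:step}
There are $\theta,\kappa,\eps_0\in(0,\frac15)$, depending only on $d$ and $\alpha$, with the following property. Let $\Phi$ be an $\eps$-flat chart at $z$, with radius $r$ and matrices $P,Q$, and assume that $\eps\le\eps_0$ and $\DD(\Phi)\le\kappa\eps$. Then there is a $\theta^\alpha\eps$-flat chart $\Phi'$ at $z$, with radius $\theta r$ and matrices $Pe^{-S},Qe^{S}$, where $|S|\le C\eps$. Its box is contained in the box of $\Phi$.
\end{lemma}

\begin{proof}
Let $\eps_0\le\eps_1$ and take $h$ from Lemma~\ref{lem:approx}. Put $q=\nabla h(0)$ and $S=\frac12D^2h(0)$, so that $S$ is symmetric and $|q|+|S|\le C\eps$. For $\xi,\zeta\in B_{5\theta}$, Taylor's formula gives
\[
h(\xi)-h(\zeta)=(\xi-\zeta)\cdot\big(q+S(\xi+\zeta)\big)+O(\theta^3\eps).
\]
Also $e^S\xi-e^{-S}\zeta+q=(\xi-\zeta)+q+S(\xi+\zeta)+O(\eps^2)$. Completing the square in \eqref{eq:approx}, we find
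\begin{equation}\label{eq:square}
\tG(\xi,\zeta)=\tfrac12\big|e^S\xi-e^{-S}\zeta+q\big|^2+O(\theta^3\eps+\eps^{3/2}+\kappa\eps)\qquad\text{on }B_{5\theta}\times B_{5\theta}.
\end{equation}

Define $\Phi'(\xi',\zeta')=\Phi(\xi,\zeta)$, where
\[
\xi=\theta e^{-S}\xi',\qquad\zeta=e^S(q+\theta\zeta'),\qquad\text{so that}\quad
e^S\xi-e^{-S}\zeta+q=\theta(\xi'-\zeta').
\]
If $\eps_0$ is small in terms of $\theta$, then $|\xi'|<4$ implies $|\xi|<5\theta$, and $|\zeta'|<4$ implies $|\zeta|<5\theta$. So the new box lies in the old one. Since $(Pe^{-S})^\top M(z)Qe^S=\II$, the map $\Phi'$ is a chart at $z$.

Dividing \eqref{eq:square} by $\theta^2$, we see that $\Phi'$ satisfies (F1) with the bound
\[
C_1\big(\theta+\theta^{-2}(\sqrt{\eps_0}+\kappa)\big)\,\eps,\qquad C_1=C_1(d).
\]
As $\alpha<1$, we can fix $\theta$ with $C_1\theta\le\frac12\theta^\alpha$. We then take $\kappa$ and $\eps_0$ so small that this bound is at most $\theta^\alpha\eps$.

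To check (F2), let $\Phi'(\xi',\zeta')\in\Gamma$ with $\min\{|\xi'|,|\zeta'|\}<3$. Then $\min\{|\xi|,|\zeta|\}<1$, so $|\xi-\zeta|\le\sqrt{2\eps}$ by \eqref{eq:displacement}, and $\xi,\zeta\in B_2$. Hence $\theta|\xi'-\zeta'|\le\sqrt{2\eps}+C\eps<\theta$ if $\eps_0$ is small enough.
\end{proof}

Decreasing $\eps_0$ if necessary, we assume from now on that the constant $C$ of Lemma~\ref{lem:step} satisfies
\begin{equation}\label{eq:sum}
\sum_{k\ge0}C\theta^{k\alpha}\eps_0\le\log2.
\end{equation}

\subsection{Smallness at the initial scale and iteration}

We use Campanato's criterion \cite{Cam64}. Let $w$ be continuous on $\RR^d$ and let $V$ be open. Suppose there are $K,s_0>0$ such that, for all $x\in V$ and $0<s\le s_0$, some polynomial of degree at most two differs from $w$ by at most $Ks^{2+\alpha}$ on $B_s(x)$. Then $w\in C^{2,\alpha}_{\mathrm{loc}}(V)$.

\begin{proposition}\label{prop:regularity}
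If $z_0=(x_0,y_0)\in\Gamma_*$, then $\phi$ is $C^{2,\alpha}$ near $x_0$ and $\psi$ is $C^{2,\alpha}$ near $y_0$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\phi$. Fix a closed ball $N\subset U$ centered at $z_0$. With $A$ as in Lemma~\ref{lem:pair}, define for $z\in N$
\[
\Phi_{z,r}(\xi,\zeta)=z+r\big(P\xi,Q(z)\zeta\big),\qquad P=A^{-1/2},\quad Q(z)=M(z)^{-1}A^{1/2}.
\]
Note that $P^\top M(z)Q(z)=\II$. Let $\Lambda$ bound $|P|$, $|P^{-1}|$ and $|Q(z)|$ on $N$.

On $N$ the function $D^2c$ is Lipschitz, and $\log\rho_0(x)$ and $\log\rho_1(y)$ are $\alpha$-H\"older. So there is $K_0$ such that
\begin{equation}\label{eq:data}
\DD(\Phi)\le K_0s^\alpha
\end{equation}
for every chart $\Phi$ of radius $s\le1$ whose box lies in $N$ and whose two matrices have norm at most $2\Lambda$.

\smallskip
\textsc{Step 1} (The initial charts). By \eqref{eq:expansion}, \eqref{eq:forward} and \eqref{eq:backward}, we can fix $r\le1$ so small that $K_0r^\alpha\le\kappa\eps_0$, that $\Phi_{z_0,r}(B_5\times B_5)\subset N$, and that in the chart $\Phi_{z_0,r}$
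\begin{align*}
\big|\tG(\xi,\zeta)-\tfrac12|\xi-\zeta|^2\big|&\le\tfrac12\eps_0&&\text{on }B_5\times B_5,\\
|\xi-\zeta|&\le\tfrac12&&\text{for }(\xi,\zeta)\in\tGamma\text{ with }\min\{|\xi|,|\zeta|\}<4.
\end{align*}
The affine map $\Phi_{z_0,r}^{-1}\circ\Phi_{z,r}$ acts separately on $\xi$ and $\zeta$, and tends to the identity as $z\to z_0$. Moreover $G$ is uniformly continuous on $N$. Hence, for all $z\in\Gamma$ close enough to $z_0$, the map $\Phi_{z,r}$ is an $\eps_0$-flat chart at $z$ with box in $N$. By Lemma~\ref{lem:pair}(i), every $x$ in some open neighborhood $V$ of $x_0$ is the first entry of such a point $z$.

\smallskip
\textsc{Step 2} (Iteration). Fix $x\in V$ and such a point $z=(x,y)$. Put $r_k=\theta^kr$ and $\eps_k=\theta^{k\alpha}\eps_0$. Starting from $\Phi_0=\Phi_{z,r}$, we apply Lemma~\ref{lem:step} repeatedly to obtain $\eps_k$-flat charts
\[
\Phi_k(\xi,\zeta)=(x+r_kP_k\xi,\;b_k+r_kQ_k\zeta)
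\]
at $z$, with boxes in $N$. This is possible for every $k$. Indeed, once $\Phi_0,\dots,\Phi_k$ have been constructed, \eqref{eq:sum} gives $|P_k|,|P_k^{-1}|,|Q_k|\le2\Lambda$. Then \eqref{eq:data} gives $\DD(\Phi_k)\le K_0r_k^\alpha\le\kappa\eps_k$, and the lemma applies to $\Phi_k$.

\smallskip
\textsc{Step 3} (Polynomial approximation). Setting $\zeta=0$ in (F1) for $\Phi_k$ yields
\[
\Big|G(x',b_k)-\tfrac12|P_k^{-1}(x'-x)|^2\Big|\le\eps_kr_k^2=\eps_0r^{-\alpha}r_k^{2+\alpha}
\qquad\text{for }x'\in B_{r_k/\Lambda}(x).
\]
Now $\phi=c(\cdot,b_k)-\psi(b_k)-G(\cdot,b_k)$. The set $B_{r_k/\Lambda}(x)\times\{b_k\}$ lies in $N$, where the third derivatives of $c$ are bounded. So on $B_{r_k/\Lambda}(x)$ the function $\phi$ is within $Kr_k^{2+\alpha}$ of a polynomial of degree at most two, with $K$ independent of $x\in V$ and of $k$. Since the radii $r_k$ form a geometric sequence, Campanato's criterion gives $\phi\in C^{2,\alpha}_{\mathrm{loc}}(V)$.
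\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\subset\Omega_0$ and $Y\subset\Omega_1$ be the two projections of $\Gamma_*$. We noted before Lemma~\ref{lem:pair} that $\Omega_0\setminus X$ and $\Omega_1\setminus Y$ are Lebesgue null.

Let $z_0=(x_0,y_0)\in\Gamma_*$. By Proposition~\ref{prop:regularity}, all points of $\Gamma$ near $z_0$ belong to $\Gamma_*$. By Lemma~\ref{lem:pair}(i), their projections contain neighborhoods of $x_0$ and $y_0$. So $X$ and $Y$ are open.

By Proposition~\ref{prop:regularity} again, $\phi\in C^{2,\alpha}_{\mathrm{loc}}(X)$ and $\psi\in C^{2,\alpha}_{\mathrm{loc}}(Y)$. Their gradients do not vanish on these sets, by \eqref{eq:first-order}. Hence \eqref{eq:T} shows that $T\in C^{1,\alpha}_{\mathrm{loc}}(X)$ and $T^*\in C^{1,\alpha}_{\mathrm{loc}}(Y)$. Finally, \eqref{eq:first-order} gives
\[
\{(x,T(x)):x\in X\}=\Gamma_*=\{(T^*(y),y):y\in Y\}.
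\]
Thus $T\colon X\to Y$ is a bijection with inverse $T^*$.
\end{proof}

\begin{thebibliography}{CLLLW26}

\bibitem[BCD18]{BCD18}
G.~Buttazzo, T.~Champion and L.~De~Pascale, \emph{Continuity and estimates for multimarginal optimal transportation problems with singular costs}, Appl. Math. Optim. \textbf{78} (2018), 185--200.

\bibitem[BDG12]{BDG12}
G.~Buttazzo, L.~De~Pascale and P.~Gori-Giorgi, \emph{Optimal-transport formulation of electronic density-functional theory}, Phys. Rev. A \textbf{85} (2012), 062502.

\bibitem[Caf90]{Caf90}
L.~A.~Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 135--150.

\bibitem[Caf92]{Caf92}
L.~A.~Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem[Cam64]{Cam64}
S.~Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

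\bibitem[CLLLW26]{CLLLW26}
S.~Chen, Q.-R.~Li, Y.~Li, J.~Liu and X.~Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228 (2026).

\bibitem[CNV04]{CNV04}
D.~Cordero-Erausquin, B.~Nazaret and C.~Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem[CFK13]{CFK13}
C.~Cotar, G.~Friesecke and C.~Kl\"uppelberg, \emph{Density functional theory and optimal transportation with Coulomb cost}, Comm. Pure Appl. Math. \textbf{66} (2013), 548--599.

\bibitem[DeP15]{DeP15}
L.~De~Pascale, \emph{Optimal transport with Coulomb cost. Approximation and duality}, ESAIM Math. Model. Numer. Anal. \textbf{49} (2015), 1643--1657.

\bibitem[DF15]{DF15}
G.~De~Philippis and A.~Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 81--112.

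\bibitem[FK10]{FK10}
A.~Figalli and Y.-H.~Kim, \emph{Partial regularity of Brenier solutions of the Monge--Amp\`ere equation}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 559--565.

\bibitem[FR25]{FR25}
G.~Friesecke and T.~Ried, \emph{Partial regularity of optimal transport with Coulomb cost}, arXiv:2508.01756 (2025), version dated June 21, 2026.

\bibitem[GK24]{GK24}
M.~Goldman and L.~Koch, \emph{Partial regularity for optimal transport with $p$-cost away from fixed points}, arXiv:2407.08846 (2024).

\bibitem[GO20]{GO20}
M.~Goldman and F.~Otto, \emph{A variational proof of partial regularity for optimal transportation maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1209--1233.

\bibitem[MTW05]{MTW05}
X.-N.~Ma, N.~S.~Trudinger and X.-J.~Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

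\bibitem[MO21]{MO21}
T.~Miura and F.~Otto, \emph{Sharp boundary $\eps$-regularity of optimal transport maps}, Adv. Math. \textbf{381} (2021), 107603.

\bibitem[OPR21]{OPR21}
F.~Otto, M.~Prod'homme and T.~Ried, \emph{Variational approach to regularity of optimal transport maps: general cost functions}, Ann. PDE \textbf{7} (2021), Paper No.~17.

\bibitem[Sei99]{Sei99}
M.~Seidl, \emph{Strong-interaction limit of density-functional theory}, Phys. Rev. A \textbf{60} (1999), 4387--4395.

\bibitem[Vil09]{Vil09}
C.~Villani, \emph{Optimal Transport: Old and New}, Grundlehren Math. Wiss. \textbf{338}, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
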